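\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\T}{\mathcal T}
\newcommand{\MS}{\textsc{Min-Span}}

\title{Smallest A-Loss Recall Spans of Imperfect-Recall Games:\\ PSPACE-Completeness, Inapproximability, and a Quasi-Polynomial Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of rewriting an imperfect-recall game as a smallest equivalent game with \emph{A-loss recall}. Gimbert, Paul, and Srivathsan showed that such a rewriting, called a \emph{span}, exists whenever the player is not absent-minded, and gave an algorithm that finds a smallest one. We settle the complexity of this problem. Deciding whether there is a span with at most $k$ leaves is PSPACE-complete, even when every information set has two actions, and even when the player moves at most nine times in any play. It is NP-complete when $k$ is written in unary. For games with $N$ nodes, the minimum size is NP-hard to approximate within $2^{N^{1/2-\varepsilon}}$. On the positive side, if a span with $M$ leaves exists, then some span can be found in time $N^{O(\log M)}$.
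\end{abstract}

\section{Introduction}

A player has \emph{imperfect recall} if she may forget something that she knew or did. Such players arise from abstractions of large games, and from teams whose members cannot communicate. They are difficult to handle computationally: optimal play is NP-hard to find even with a single player~\cite{KM92}.

One tractable case is \emph{A-loss recall}~\cite{KK95,Kline02}, in which every loss of information can be traced to the player forgetting one of her own actions. One-player games of this kind are solvable in polynomial time, and the class has been used as a target for abstraction~\cite{Cermak18}. Recently, Gimbert, Paul, and Srivathsan~\cite{GPS25} showed that every player who is not absent-minded can be replaced by an equivalent player with A-loss recall. The replacement is an \emph{A-loss recall span}: a new game tree whose reach probabilities linearly generate those of the old one. A span depends only on the information structure, so one span serves for all payoffs and chance probabilities.

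Our focus is on \emph{smallest} spans. Spans can be exponentially large, and the size of the span governs the cost of solving the resulting game. The authors of~\cite{GPS25} give an algorithm for finding a smallest one. To our knowledge, the complexity of this problem has remained open, and no hardness result was known for it. The hardness of optimal play does not supply one: it suggests that some spans must be large, but not that their size is hard to determine. For the same reason, our question differs from that addressed by the team belief DAG~\cite{ZFS23,Carminati26}, which is one specific representation of an imperfect-recall player and has its own size guarantees.

\paragraph{Contributions and paper structure}
We write \MS{} for the problem of deciding, given a game structure and an integer $k$, whether there is an A-loss recall span with at most $k$ leaves. Our results are summarized in Table~\ref{tab:summary}.
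\begin{itemize}
\item[-] \emph{Conceptual contributions.} Spans can be described as search trees that alternate between branching on an information set and splitting into independent parts (Section~\ref{se:trees}). This description is essentially the recursion of~\cite{GPS25}. We show that it can simulate a \emph{weighted} problem, with exponentially large weights, at polynomial cost (Lemma~\ref{le:weights}). Weights let us dictate the order in which a smallest span branches.
\item[-] \emph{Complexity-theoretic contributions.}
\begin{itemize}
\item[i.] \MS{} is PSPACE-complete (Theorem~\ref{th:pspace}). Thus, unless $\mathsf{NP}=\mathsf{PSPACE}$, finding the best simplification of a one-player game is strictly harder than solving it.
\item[ii.] \MS{} is NP-complete for unary $k$ (Theorem~\ref{th:unary}). Hardness therefore persists among games whose spans have polynomial size.
\item[iii.] The minimum size is NP-hard to approximate within $2^{N^{1/2-\varepsilon}}$ (Theorem~\ref{th:approx}).
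\end{itemize}
\item[-] \emph{Algorithmic contributions.} If a span with $M$ leaves exists, then a span can be found in time $N^{O(\log M)}$ (Theorem~\ref{th:alg}). Hence one-player games with polynomial-size spans are solvable in quasi-polynomial time even when the span is not given.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Task} & \textbf{Result} & \textbf{Reference}\\
\midrule
Construct a smallest span & possible; output may be exponential & \cite{GPS25}\\
\MS, $k$ in binary & PSPACE-complete & Theorem~\ref{th:pspace}\\
\MS, $k$ in unary & NP-complete & Theorem~\ref{th:unary}\\
Approximate the minimum size within $2^{N^{1/2-\varepsilon}}$ & NP-hard & Theorem~\ref{th:approx}\\
Construct some span, if one with $M$ leaves exists & time $N^{O(\log M)}$ & Theorem~\ref{th:alg}\\
\bottomrule
\end{tabular}
\caption{Previous and new results on A-loss recall spans. $N$ is the number of nodes of the input.}\label{tab:summary}
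\end{table}

\section{Preliminaries}

In this section, we recall the notions of~\cite{GPS25} that we need. Logarithms are in base two.

\subsection{Game Structures}

\begin{definition}
A (one-player) \emph{game structure} $\Gamma$ is a finite rooted tree whose internal nodes are \emph{chance nodes} or \emph{decision nodes}. Each decision node belongs to an \emph{information set}, or \emph{infoset}, $v$. It has one child for each action in a set $A_v$, where $|A_v|\ge2$. The \emph{history} of a node is the sequence of infoset--action pairs on the path to it.
\end{definition}

We assume throughout that the player is not \emph{absent-minded}: no infoset occurs twice on a path. We write $N$ for the number of nodes of $\Gamma$.

\begin{definition}
$\Gamma$ has \emph{A-loss recall} if, for any two nodes in the same infoset, their histories are either equal, or consist of a common prefix followed by two different actions of the same infoset, and then arbitrary continuations.
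\end{definition}

We regard infosets as \emph{variables}, so that a pure strategy is an assignment to all variables. A \emph{term} is an assignment to some of the variables. We identify it with the $0/1$-valued function that indicates whether a pure strategy agrees with it. Each leaf of $\Gamma$ defines a term, by forgetting the order of its history. We write $S(\Gamma)$ for the set of nonempty terms obtained in this way.

\subsection{Spans}

\begin{definition}[\cite{GPS25}]
An \emph{A-loss recall span} of $\Gamma$ is a game structure $\Gamma'$ with A-loss recall such that every leaf term of $\Gamma$ is a linear combination of leaf terms of $\Gamma'$. We write $\spn(\Gamma)$ for the least number of leaves of such a $\Gamma'$.
\end{definition}

In~\cite{GPS25}, the linear combinations are identities between monomials in the probabilities of a behavioral strategy. This is equivalent to our formulation, because both sides are affine in the distribution played at each infoset. The constant function $1$ is a linear combination of the leaf terms of every structure, so only the terms in $S(\Gamma)$ matter.

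\begin{example}\label{ex:star}
Let $a,b,c,d$ be infosets with two actions each. Chance selects one of $a,c,d$. The player acts there, forgets everything, and then acts at $b$. This structure does not have A-loss recall. It has a span with $12$ leaves, in which the player acts at $b$ first and chance then selects among $a,c,d$. Starting at $a$ instead leads to $16$ leaves.
\end{example}

\section{Spans as Weighted Search Trees}\label{se:trees}

We first translate spans into a combinatorial language, and then introduce the weights on which our reductions rely.

\subsection{Search Trees}

A \emph{family} is a finite collection of nonempty terms. The restriction $S|_{v=a}$ is obtained from a family $S$ by deleting the terms that give $v$ a value other than $a$, removing $v$ from the remaining terms, and discarding terms that have become empty. A \emph{split} of $S$ is a partition into two nonempty families with no variable in common. A family with no split is \emph{connected}.

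\begin{definition}
A \emph{search tree} for the empty family is a single leaf. A search tree for a nonempty family $S$ has one of two forms.
\begin{enumerate}
\item Its root \emph{branches} on a variable $v$ occurring in $S$, and has a search tree for $S|_{v=a}$ below it for each $a\in A_v$.
\item Its root \emph{splits} $S$, and has a search tree for each of the two parts below it.
\end{enumerate}
We write $f(S)$ for the least number of leaves of a search tree for $S$.
\end{definition}

For every variable $v$, we have
\begin{equation}\label{eq:branch}
f(S)\le\sum_{a\in A_v}f(S|_{v=a}),
\end{equation}
since the inequality is trivial when $v$ does not occur in $S$.

\begin{lemma}\label{le:basic}
Let $S$ be a family.
\begin{enumerate}
\item If $(S',S'')$ is a split of $S$, then $f(S)=f(S')+f(S'')$.
\item $f(S|_{v=a})\le f(S)$ for all $v$ and $a$.
\item Every search tree for $S$ has at most $\prod_v|A_v|$ leaves, where $v$ ranges over the variables of $S$.
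\end{enumerate}
\end{lemma}
\begin{proof}
All three parts are by induction on the number of variables.

(1) Only the inequality $\ge$ needs proof. Consider the root of an optimal tree. If it splits $S$, apply the induction hypothesis to both parts. This shows that $f(S)$ is the sum of $f$ over the nonempty cells of the common refinement of the two splits, which is at least $f(S')+f(S'')$. Otherwise, say that the root branches on a variable $v$ of $S'$. The child for $a$ has at least $f(S'|_{v=a})+f(S'')-1$ leaves, where the $-1$ covers the case that $S'|_{v=a}$ is empty. The total is at least $f(S')+|A_v|(f(S'')-1)$. This is at least $f(S')+f(S'')$, as $|A_v|\ge2$ and $f(S'')\ge2$.

(2) If an optimal tree starts by branching on $v$, the claim is immediate. If it branches on $u\ne v$, apply \eqref{eq:branch} to $S|_{v=a}$ and $u$, followed by the induction hypothesis. If it splits $S$, apply the induction hypothesis to both parts.

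(3) Branching is immediate. For a split, use $B'+B''\le B'B''$ for $B',B''\ge2$.
\end{proof}

The next statement is the basis of the algorithm of~\cite{GPS25}. Since we use it for lower bounds, we give a full proof in our notation.

\begin{theorem}\label{th:equiv}
$\spn(\Gamma)=f(S(\Gamma))$. Moreover, every search tree for $S(\Gamma)$ is itself a span.
\end{theorem}
\begin{proof}
Read a search tree as a game structure, with splits as chance nodes and branchings as decision nodes. No variable is repeated on a path. Two nodes that branch on the same variable cannot have a split as their lowest common ancestor, so their histories diverge at a common infoset. Thus the structure has A-loss recall.

By induction, its leaf terms generate every term of the family. This is clear at a split. At a branching on $v$, write a term $T$ as $\sum_a\mathbf 1[v=a]\,T|_{v=a}$, and note that each $T|_{v=a}$ is a constant or belongs to the family of the corresponding child.

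Conversely, let $\Gamma'$ have A-loss recall, and let $S$ be a family generated by its leaf terms. We show that $\Gamma'$ has at least $f(S)$ leaves, by induction on the largest number of decisions on a path. If there are no decisions, then only constants are generated, and $S$ is empty. We may also assume that $S$ is nonempty in the inductive step.

Group the decision nodes with empty history by their infosets $v_1,\dots,v_p$. Let $V_j$ be the set of infosets occurring at or below the nodes of group $j$. The sets $V_j$ are disjoint. Indeed, by A-loss recall, two nodes of one infoset either both have empty history, or have histories that start at the same infoset. In both cases they lie in or below the same group.

Every generated function is therefore a sum $\sum_j\phi_j$, where $\phi_j$ depends only on $V_j$. A term depends on each of its variables, and has a nonzero mixed second difference in any two of them. So each term of $S$ has all its variables in a single $V_j$. Let $S_j$ be the set of these terms. By fixing the variables outside $V_j$, we see that $S_j$ is generated by the leaves below group $j$.

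For $a\in A_{v_j}$, join the $a$-children of the nodes of group $j$ under a new chance node. The resulting structure has A-loss recall and fewer decisions on each path, and it generates $S_j|_{v_j=a}$. By induction and \eqref{eq:branch}, there are at least $f(S_j)$ leaves below group $j$. Summing over the nonempty $S_j$ completes the proof.
\end{proof}

\subsection{Weights}

Intuitively, a search tree wastes work on a term $T$ whenever it branches on a variable that $T$ does not contain, since $T$ must then be dealt with in every child. We now show how to charge an arbitrary power of two for each repetition.

From here on, we treat a family as a list, so that terms keep their identities under restriction. A term is \emph{live} at a node if its restriction belongs to the family at that node. It is \emph{completed} on an edge if that edge assigns its last remaining variable the required value. Let $c_T(\T)$ be the number of edges of a search tree $\T$ on which $T$ is completed. We use three immediate facts.
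\begin{itemize}
\item[(F1)] If $T$ is live at a node, then it is completed at least once below that node. It is completed at least twice if the node branches on a variable not in $T$.
\item[(F2)] If $T$ is live at a node, and the subtree there never branches on a variable outside $T$ while $T$ is live, then $T$ is completed exactly once in that subtree.
\item[(F3)] $\T$ has at least $2c_T(\T)$ leaves. Indeed, each edge completing $T$ has a sibling edge that falsifies $T$, and the subtrees below all these edges are disjoint.
\end{itemize}

\begin{definition}
A \emph{weighted family} is a family $S$ with an integer $h(T)\ge0$ for each $T\in S$. The \emph{weight} $w(T)$ is $2^{h(T)}$ if $h(T)\ge1$. It is $0$ if $h(T)=0$, in which case $T$ is \emph{light}.

Give each $T$ its own $h(T)$ new binary variables, called its \emph{tail}. Let $\pad(T)$ consist of the terms $T\cup\sigma$, where $\sigma$ is any assignment to at most two tail variables of $T$. The \emph{expansion} of $S$ is $\widehat S=\bigcup_{T\in S}\pad(T)$. The variables of $S$ are called \emph{base variables}.
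\end{definition}

The expansion has size polynomial in the size of $S$ and the numbers $h(T)$. For a search tree $\T$ for $S$, define
\[
\cost(\T)=\sum_{T\in S}w(T)\,c_T(\T)+\ell_0(\T),
\]
where $\ell_0(\T)$ counts the leaves that are not entered by an edge completing a term of positive weight. Note that $\cost(\T)$ is at least the number of leaves of $\T$.

\begin{lemma}\label{le:weights}
$f(\widehat S)$ is the minimum of $\cost(\T)$ over all search trees $\T$ for $S$.
\end{lemma}
\begin{proof}
Let $F(S)$ denote this minimum. We use induction on the number of variables of $\widehat S$. If $S$ is empty, both sides are $1$. Otherwise, we compare the possible first steps.

Every term of $\pad(T)$ contains the nonempty term $T$. Hence the splits of $\widehat S$ correspond exactly to the splits of $S$.

Consider branching on a base variable $v$. The family $\widehat S|_{v=a}$ consists of the expansion of $S|_{v=a}$, together with one separate part for each term $T$ of positive weight that has just been completed. This part consists of all assignments to one or two tail variables of $T$. It remains connected as its variables are assigned, so its $f$-value is $2^{h(T)}$. By Lemma~\ref{le:basic} and induction, $f(\widehat S|_{v=a})$ is the total weight just completed plus $F(S|_{v=a})$. The exception is that the last summand is omitted when $S|_{v=a}$ is empty and the completed weight is positive. In every case, this is the least possible contribution of that child to $\cost$.

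So the best tree for $\widehat S$ that starts with a split or a base variable has exactly $F(S)$ leaves. It remains to show that starting with a tail variable of some $T$ is no better. Both children are then the expansion of $S^-$, the weighted family in which $h(T)$ is lowered by one. Such a tree has at least $2F(S^-)$ leaves, by induction. Let $\T$ be optimal for $S^-$, and evaluate its cost for $S$.
\begin{itemize}
\item If $h(T)\ge2$, then one weight doubles and nothing else changes.
\item If $h(T)=1$, then the cost grows by at most $2c_T(\T)$. By (F3), this is at most $F(S^-)$.
\end{itemize}
In both cases, $F(S)\le2F(S^-)$.
\end{proof}

Not every family is of the form $S(\Gamma)$, because a decision node must offer all actions of its infoset. Fortunately, the additional leaves produce only light terms.

\begin{lemma}\label{le:realize}
Given a weighted family $S$, with the numbers $h(T)$ in unary, and an order on its variables, one can construct in polynomial time a structure $\Gamma$ with $S(\Gamma)=\widehat{S^+}$. Here $S^+$ consists of $S$ and additional light terms. Each additional term is obtained from a nonempty prefix of a term of $S$ by changing the last value. A path of $\Gamma$ has at most $2+\max_{T\in S}|T|$ decisions.
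\end{lemma}
\begin{proof}
The root is a chance node with one child for each $T\in S$. Below this child, visit the variables of $T$ in order. An action that disagrees with $T$ leads to a leaf, and these leaves give the additional terms. After the last agreeing action, place a chance node. It has one child for each set of at most two tail variables of $T$, below which the player acts at those variables and the game ends.
\end{proof}

\section{Hardness of Finding Smallest Spans}

We begin with the main result. We then treat small thresholds and approximation.

\subsection{PSPACE-Completeness}

\begin{theorem}\label{th:pspace}
\MS, with $k$ in binary, is PSPACE-complete. It is PSPACE-hard under either of the following restrictions:
\begin{enumerate}
\item every infoset has two actions; or
\item every path has at most nine decision nodes.
\end{enumerate}
\end{theorem}

A search tree offers a natural way to express a universal quantifier, since it must handle every action of a variable. Existential quantifiers are less obvious, because the tree chooses only \emph{which} variable to branch on. We encode an existential choice as the order in which the two variables of a heavy term are examined. A second difficulty is that weights are nonnegative, whereas detecting this order requires a subtraction. We overcome it by adding a quantity that is the same for all orders.

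\paragraph{Membership}
Evaluate $f$ by its defining recursion, trying all branchings and splits. Every recursive call has fewer variables. By Lemma~\ref{le:basic}, all values have polynomially many bits. So polynomial space suffices.

\paragraph{The construction}
We reduce from deciding the truth of $\Phi=Q_1x_1\cdots Q_\ell x_\ell\,\varphi$, where $\varphi$ is a CNF formula with at least one clause. Each clause has one, two or three literals, on distinct variables. This problem is PSPACE-complete~\cite{SM73}.

The base variables are arranged in stages $1,\dots,L$.
\begin{itemize}
\item If $x_i$ is existential, stage $i$ is a \emph{choice stage}, with binary variables $u_i^0$ and $u_i^1$.
\item If $x_i$ is universal, stage $i$ is a \emph{plain stage}, with one binary variable $y_i$.
\item The remaining stages $\ell+1,\dots,L$ are plain, and their variables $y_{\ell+1},\dots,y_L$ form the \emph{selector}. It has at least $R$ assignments, where $R$ is the number of clause terms defined below. For restriction (1), we use $\lceil\log R\rceil$ binary variables. For restriction (2), we use a single variable with actions $0,\dots,R-1$.
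\end{itemize}
There are three kinds of terms.
\begin{itemize}
\item \emph{Guards.} The guard $G_i$ is $\{u_i^0=1,u_i^1=1\}$ for a choice stage, and $\{y_i=1\}$ for a plain stage.
\item \emph{Connectors.} For each base variable $v\ne y_L$, there is a light term $\{v=0,y_L=0\}$.
\item \emph{Clause terms.} Fix a clause $C$. For each universal literal of $C$, give $y_i$ the value that falsifies it. For each existential literal, say one that is true when $x_i=e$, select one of the following three patterns, with the indicated sign:
\[
\{u_i^e=0\}:\ +1,\qquad\{u_i^{1-e}=0\}:\ 0,\qquad\{u_i^0=0,u_i^1=0\}:\ -1.
\]
Each way of selecting patterns gives a term. We include $1+s$ copies of it, where $s$ is the product of the selected signs and an empty product is $1$. Finally, we extend the resulting $R$ copies, over all clauses, by pairwise different complete assignments to the selector.
\end{itemize}
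Every clause contributes between $2$ and $54$ copies. Let $B$ be the product of $|A_v|$ over the base variables, and let $\Lambda$ be the least power of two exceeding $(L+R+1)B$. Clause terms have weight $\Lambda$, and $G_i$ has weight $\Lambda^{L+2-i}$. All these weights have polynomially many bits.

Apply Lemma~\ref{le:realize} to obtain $\Gamma$. It satisfies the chosen restriction; under (2), a term has at most seven base variables. By Theorem~\ref{th:equiv} and Lemma~\ref{le:weights}, $\spn(\Gamma)$ is the least cost of a search tree for $S^+$.

\paragraph{Canonical trees}
A tree \emph{runs} a plain stage $i$ at a node by branching on $y_i$. It runs a choice stage $i$ by choosing $b\in\{0,1\}$, branching on $u_i^b$, and then, in the child $u_i^b=1$, branching on $u_i^{1-b}$. A choice stage thus has three \emph{outcomes}, which we denote by the sequences of answers $0$, $10$ and $11$. The choice $b$ may depend on all earlier outcomes.

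A search tree is \emph{canonical} if it starts by running stages $1,\dots,L$, in this order, on every path. Let $P_i$ be the product of the numbers of outcomes of the stages before $i$. Then $P_i\le B$, and a canonical tree has $c_{G_i}=P_i$ for all $i$.

\begin{lemma}\label{le:guards}
Let $\T$ be a noncanonical search tree for $S^+$, and let $i$ be the first stage that it fails to run on some path. Then $c_{G_j}(\T)=P_j$ for $j<i$, and $c_{G_i}(\T)\ge P_i+1$.
\end{lemma}
\begin{proof}
The first claim holds because stage $j$ completes $G_j$ in exactly one outcome and falsifies it in the others.

Stage $i$ is due to start at $P_i$ nodes, and $G_i$ is live at each of them. Consider the node at which the tree departs from stage $i$. It is one of these $P_i$ nodes or, for a choice stage, a child $u_i^b=1$ of one of them. The guard $G_i$ is live there, and $y_L$ is unassigned. Every other unassigned base variable shares a live connector with $y_L$, so the family is connected. Hence the node branches, and it does so on a variable outside $G_i$. The claim follows from (F1).
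\end{proof}

Now fix the top part of a canonical tree. Let $\pi$ range over the sequences of outcomes of stages $1,\dots,\ell$. The range of $\pi$ does not depend on the choices made by the tree. Say that $\pi$ \emph{violates} a clause $C$ if both of the following hold:
\begin{itemize}
\item every universal literal of $C$ is false under the values $y_i$ in $\pi$;
\item for every existential literal ``$x_i=e$'' of $C$, stage $i$ has outcome $10$ and choice $b\ne e$.
\end{itemize}
Let $\nu$ be the number of pairs $(\pi,C)$ such that $\pi$ violates $C$.

Let $n_\exists$ and $n_\forall$ be the numbers of existential and universal variables of $\Phi$. Let $e_C$ and $a_C$ be the numbers of existential and universal literals of $C$. Define
\[
\Omega=\sum_C4^{e_C}\,3^{\,n_\exists-e_C}\,2^{\,n_\forall-a_C}.
\]

\begin{lemma}\label{le:clauses}
Among canonical trees with the given top part, the minimum of $\sum_Tc_T$, summed over clause terms, is $\Omega+\nu$.
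\end{lemma}
\begin{proof}
A clause term contains $y_L$, so it cannot be completed before stage $L$. For each $\pi$ consistent with it, there is exactly one consistent outcome of the selector. By (F1), its count is at least the number of such $\pi$.

All these bounds can be attained at once. After stage $L$, at most one clause term is live at each node, because the selector assignments are distinct. We branch on its remaining variables first, and apply (F2).

It remains to add up the bounds. For a choice stage $i$, let $\alpha_e$ indicate that the pattern $\{u_i^e=0\}$ is consistent with $\pi$. Let $\beta$ indicate the same for $\{u_i^0=0,u_i^1=0\}$. If the choice at this stage is $b$, their values are as follows.
\[
\begin{array}{c|ccc|c}
\text{outcome}&\alpha_b&\alpha_{1-b}&\beta&\alpha_0+\alpha_1+\beta\\\hline
0&1&1&1&3\\
10&0&1&0&1\\
11&0&0&0&0
\end{array}
\]
Let $U_C(\pi)$ indicate that all universal literals of $C$ are false. By the definition of the multiplicities, the number of copies from $C$ that are consistent with $\pi$ is
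\[
U_C(\pi)\prod(\alpha_0+\alpha_1+\beta)\;+\;U_C(\pi)\prod(\alpha_e-\beta).
\]
Both products range over the existential literals ``$x_i=e$'' of $C$, with each factor evaluated at its own stage $i$.

The first summand depends only on the outcomes, and not on the choices. Its sum over $\pi$ is $4^{e_C}3^{n_\exists-e_C}2^{n_\forall-a_C}$. The table also shows that $\alpha_e-\beta$ is $1$ if the outcome is $10$ and $b\ne e$, and is $0$ otherwise. So the second summand indicates that $\pi$ violates $C$.
\end{proof}

\begin{lemma}\label{le:game}
Some canonical tree has $\nu=0$ if and only if $\Phi$ is true.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ is true. At each choice stage, let $b$ be the value given to $x_i$ by a winning existential strategy, reading the earlier $y_j$ as the universal moves. On every path, the choices and the values $y_j$ together satisfy $\varphi$. So no clause is violated.

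Conversely, suppose that $\nu=0$, and consider only the paths on which every choice stage has outcome $10$. On these paths, each choice $b$ is a function of the earlier universal values, so the choices form an existential strategy. On such a path, a clause is violated exactly when it is false. The strategy is therefore winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pspace}]
We use the threshold
\[
k=\sum_{i=1}^LP_i\Lambda^{L+2-i}+\Omega\Lambda+B.
\]
By Lemma~\ref{le:basic}, every search tree for $S^+$ has at most $B$ leaves. Hence $\ell_0\le B$, and $c_T\le B$ for every term. With Lemma~\ref{le:clauses}, this also gives $\Omega\le RB$.

If $\Phi$ is true, Lemmas~\ref{le:clauses} and~\ref{le:game} give a canonical tree of cost at most $k$.

If $\Phi$ is false, every canonical tree has $\nu\ge1$, and so costs at least $k-B+\Lambda>k$. By Lemma~\ref{le:guards}, a noncanonical tree that first fails at stage $i$ costs at least
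\[
\sum_{j\le i}P_j\Lambda^{L+2-j}+\Lambda^{L+2-i}.
\]
This also exceeds $k$, because
\[
\sum_{j>i}P_j\Lambda^{L+2-j}+\Omega\Lambda+B\le(L+R+1)B\,\Lambda^{L+1-i}<\Lambda^{L+2-i}.
\]
Thus $\spn(\Gamma)\le k$ if and only if $\Phi$ is true.
\end{proof}

\subsection{Spans of Polynomial Size}

The spans in the preceding reduction are exponentially large. One might hope that the problem is easy when the span is small enough to write down. We show that it is not, using weights that are only polynomially large.

\begin{theorem}\label{th:unary}
\MS, with $k$ in unary, is NP-complete, even if every infoset has two actions.
\end{theorem}
\begin{proof}
A search tree with at most $k$ leaves has fewer than $2k$ nodes, and can be checked in polynomial time. This proves membership.

For hardness, we reduce from vertex cover~\cite{Karp72}. Let $(V,E)$ be a graph with $n$ vertices and at least one edge, and let $\tau\le n$ be the target size. The base variables are the vertices, followed by one more variable $r$, all binary. The terms are:
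\begin{itemize}
\item for each edge $e$, a term $p_e$ of weight $W_1$, which sets the endpoints of $e$ to $1$ and all other vertices to $0$;
\item the term $g=\{r=1\}$, of weight $W_2$;
\item a light term $z$, which sets all variables to $0$.
\end{itemize}
Apply Lemma~\ref{le:realize}, and let $m$ be the number of terms of $S^+$. This number does not depend on the weights. Apart from $\{r=0\}$ and $\{r=1\}$, every term of $S^+$ assigns an initial segment of the variable order. Among those, the terms that contain $r$ set all vertices to $0$.

Put $D=(n+2)(mn+3)$. Let $W_2$ be the least power of two exceeding $D$, and $W_1$ the least power of two exceeding $(n+2)W_2$. The threshold
\[
k=|E|\,W_1+(\tau+1)W_2+D
\]
is polynomially bounded.

Suppose that there is a cover of size at most $\tau$. Branch on its vertices one after another, continuing in the child with value $0$.
\begin{itemize}
\item In each child with value $1$, the only live terms containing $r$ are $\{r=0\}$ and $\{r=1\}$. Split them from the other live terms, if there are any, and branch on $r$ in their part.
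\item At the end of the path of zeros, all $p_e$ are falsified. Branch on $r$ there.
\end{itemize}
At most $n+2$ families remain. Finish each by always branching on its first variable. Each branching node then corresponds to a proper prefix of one of the terms, so each family needs at most $mn+1$ leaves. The whole tree has at most $D$ leaves. We have $c_{p_e}=1$ by (F2), and $c_g\le\tau+1$. The cost is therefore at most $k$.

Conversely, consider a tree of cost at most $k$. Since $k<(|E|+1)W_1$, it has $c_{p_e}=1$ for all $e$. Starting from the root, follow the value $0$ for as long as some $p_e$ is live. On this path, $z$ is live and contains every unassigned variable, so no node splits. By (F1), no node branches on $r$. Hence the path branches on a set $Q$ of vertices.

No $p_e$ is completed on a path of zeros, so all of them are eventually falsified, and $Q$ is a cover. The term $g$ is live at the end of the path and in each of the $|Q|$ children with value $1$. Thus $c_g\ge|Q|+1$. As $D<W_2$, we conclude that $|Q|\le\tau$.
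\end{proof}

\subsection{Inapproximability}

Next, we consider structures in which chance picks an edge of a graph and the player acts at its endpoints, as in Example~\ref{ex:star}. Their spans are governed by \emph{treedepth}.

Recall that $\td(G)$ is $0$ for the empty graph, is the maximum over the components for a disconnected graph, and is $1+\min_v\td(G-v)$ for a connected graph. Computing it is NP-hard~\cite{Pothen88,Bodlaender98}.

\begin{theorem}\label{th:approx}
For every fixed $\varepsilon\in(0,1/2)$, it is NP-hard to approximate $\spn(\Gamma)$ within a factor of $2^{N^{1/2-\varepsilon}}$. This holds even if every infoset has two actions and every path has at most two decision nodes.
\end{theorem}
\begin{proof}
For a nonempty graph $H$, let chance pick a vertex or an edge, and let the player act at the one or two vertices picked. Call this structure $\Gamma_H$, and put $S_H=S(\Gamma_H)$. Restricting $S_H$ at a vertex $v$ gives $S_{H-v}$, for either value. The splits of $S_H$ are the partitions of the components of $H$ into two groups. By Lemma~\ref{le:basic} and induction,
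\begin{equation}\label{eq:td}
2^{\td(H)}\le\spn(\Gamma_H)\le|V(H)|\cdot2^{\td(H)}.
\end{equation}

Given a graph $G$ and positive integers $\mu_v$, form $G^\mu$ by replacing each vertex $v$ with a clique of size $\mu_v$, and each edge with all edges between the two cliques. Define $\td_\mu(G)$ by the treedepth recursion, with a charge of $\mu_v$ in place of $1$ for deleting $v$. We claim that $\td(G^\mu)=\td_\mu(G)$.

The inequality $\le$ follows by deleting whole cliques. For $\ge$, use induction on $\sum_v\mu_v$, and assume that $G$ is connected. Suppose that an optimal first deletion in $G^\mu$ removes a copy of $v$. If $\mu_v=1$, this is a legal first step for $\td_\mu$. Otherwise, it lowers $\mu_v$ by one, which lowers $\td_\mu(G)$ by at most one. Either case gives the claim.

Now let $G$ have $n$ vertices, and take $H=G^\mu$ with all $\mu_v=K$. Then $\td(H)=K\td(G)$, and $\Gamma_H$ has $N=O(n^2K^2)$ nodes. By \eqref{eq:td}, $\spn(\Gamma_H)$ is at most $nK\,2^{Kd}$ if $\td(G)\le d$, and is at least $2^{K(d+1)}$ otherwise. Choose $K=n^{\lceil1/\varepsilon\rceil}$. For large $n$, the ratio $2^K/(nK)$ exceeds $2^{N^{1/2-\varepsilon}}$.
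\end{proof}

\subsection{Discussion: Relationship to Optimal Search Trees}

The trees of Section~\ref{se:trees} are instances of AND/OR search trees~\cite{DM07}, with a variable order that may depend on earlier values. The link between such trees and elimination orders, which underlies Theorem~\ref{th:approx}, goes back to Freuder and Quinn~\cite{FQ85}. Theorem~\ref{th:unary} is in the spirit of the NP-completeness of optimal decision trees~\cite{HR76}.

Theorem~\ref{th:pspace} has a different source. In the graph instances, both actions of an infoset lead to the same family, so one elimination forest describes an optimal span. In general, an action can falsify terms, and the best order in the remaining family depends on that action. Minimizing a sum over all actions then resembles a game against nature~\cite{Papadimitriou85}. The guards and clause terms turn this resemblance into a reduction.

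\section{Finding Spans When Small Ones Exist}

Theorem~\ref{th:unary} concerns exact optimality. If a larger span is acceptable, exhaustive search can be avoided. We adapt the recursion of Ehrenfeucht and Haussler~\cite{EH89} for decision trees, which was also used for tree-like resolution by Beame and Pitassi~\cite{BP96}.

\begin{theorem}\label{th:alg}
There is a deterministic algorithm that, given $\Gamma$ with $M=\spn(\Gamma)\ge2$, outputs an A-loss recall span of $\Gamma$ in time $N^{O(\log M)}$.
\end{theorem}
\begin{proof}
The procedure $\textsc{Build}(S,j)$ either returns a search tree for $S$ or fails.
\begin{enumerate}
\item If $S$ is empty, return a leaf. Otherwise, if $j=0$, fail.
\item If $S$ has a split, call \textsc{Build} with parameter $j$ on both parts and combine the results. Fail if either call fails.
\item Otherwise, call $\textsc{Build}(S|_{v=a},j-1)$ for all variables $v$ of $S$ and all $a\in A_v$. If every variable has at least two failed calls, fail.
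\item Pick a variable $v$ with at most one failed call. Repeat that call, if there is one, with parameter $j$, and fail if it fails again. Return the tree that branches on $v$.
\end{enumerate}

We claim that the procedure succeeds whenever $f(S)\le2^j$. The proof is by induction on the number of variables. A nonempty family has $f(S)\ge2$, which handles step 1. In step 2, both parts satisfy the same bound, by Lemma~\ref{le:basic}. In step 3, an optimal tree branches on some $v$, and at most one of its children has more than $2^{j-1}$ leaves. So a suitable variable exists. Whichever variable is picked in step 4, the repeated call succeeds, because restriction does not increase $f$.

A call that keeps the parameter $j$ either receives one side of a split or loses a variable. Hence one call with parameter $j$ leads to $O(N)$ calls with the same parameter. Each of these makes at most $N$ calls with parameter $j-1$. The running time is therefore $N^{O(j)}$ for $j\ge1$. We try $j=1,2,\dots$, and succeed no later than $j=\lceil\log M\rceil$. By Theorem~\ref{th:equiv}, the output is a span.
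\end{proof}

The expected payoff of a one-player game on $\Gamma$ is a linear combination of its leaf terms. It can be maximized along any search tree for $S(\Gamma)$, by taking sums at splits and maxima at branchings. Thus Theorem~\ref{th:alg} also solves every such game in time $N^{O(\log M)}$, up to a factor polynomial in the bit length of its payoffs and probabilities.

\section{Conclusions and Future Research}

We determined the complexity of finding the smallest A-loss recall span of an imperfect-recall game. The problem is PSPACE-complete in general, NP-complete for unary thresholds, and NP-hard to approximate within a stretched-exponential factor. Nevertheless, the existence of a small span can be exploited in quasi-polynomial time. We leave the following questions open.
\begin{enumerate}
\item The reduction in Theorem~\ref{th:pspace} has an exponentially small relative gap. Is approximation within a constant factor also PSPACE-hard?
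\item Can a span be found in time polynomial in $N$ and $\spn(\Gamma)$?
\item What is the least number of decisions per play for which \MS{} is PSPACE-hard?
\end{enumerate}

\end{document}
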